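\documentclass[final,3p,times,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\conv}{conv}
\def\B{\,\square \,}
\def\Z{\mathbb Z}

\begin{document}

\begin{frontmatter}

\title{The Desargues graph is the only non-planar partial cube\\ of maximum degree at most 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial cube is an isometric subgraph of a hypercube. We prove that every partial cube of maximum degree at most 3 is planar, with the single exception of the Desargues graph. This answers the question, raised by Eppstein in 2006, whether there is a second non-planar cubic partial cube. We then show that every finite cubic partial cube other than the Desargues graph is 3-connected and has only convex faces. It follows that these graphs are exactly the region graphs of non-separating simplicial arrangements of pseudocircles. Infinitely many of them do not come from arrangements of pseudolines, which answers another question of Eppstein.
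\end{abstract}
\end{frontmatter}

\sloppy
\section{Introduction}

Partial cubes, the isometric subgraphs of hypercubes, go back to the work of Graham and Pollak \cite{GP} on addressing in networks. They include median graphs, region graphs of hyperplane arrangements and tope graphs of oriented matroids, and they are among the basic objects of metric graph theory \cite{HIK}.

Regularity is a strong restriction on these graphs. Mulder \cite{Mulder} proved that a finite regular median graph is a hypercube, and Weichsel \cite{Weichsel} determined the distance-regular partial cubes. Without such additional assumptions, already the cubic case has resisted classification. Bonnington, Klav\v{z}ar and Lipovec \cite{BKL} listed the cubic partial cubes with at most 30 vertices, and more examples were found by cubic inflation \cite{BKLM} and by expansions \cite{KS}. Eppstein \cite{Eppstein} obtained infinite families by showing that every simplicial arrangement of pseudolines gives a cubic partial cube.

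Exactly one of the known examples is not planar. It is the \emph{Desargues graph}, whose vertices are the 2-element and 3-element subsets of $\{1,\ldots,5\}$, with adjacency given by inclusion. Eppstein ended \cite{Eppstein} with two questions. Are there other non-planar cubic partial cubes? Are there infinitely many cubic partial cubes that do not arise from simplicial arrangements of pseudolines?

The scarcity of non-planar examples was one of the motivations for Marc's study of cycles in partial cubes \cite{Marc16}, where it is proved that a finite partial cube of girth more than 6 has a vertex of degree less than 3. Marc \cite{Marc17} went on to classify the finite vertex-transitive cubic partial cubes, and Xie, Feng and Xu \cite{XFX} classified the finite regular partial cubes whose convex cycles all have the same length. In both classifications the Desargues graph is the only non-planar cubic member. To our knowledge, both of Eppstein's questions have remained open in general.

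We answer both. Our main result, Theorem \ref{thm:main}, says that the Desargues graph is the only non-planar partial cube of maximum degree at most 3. It assumes nothing about symmetry or about lengths of cycles, and not even regularity. Allowing vertices of smaller degree is important for the proof, since it lets us pass to convex subgraphs. In Theorem \ref{thm:structure} we show that the remaining finite cubic partial cubes are 3-connected, that their faces are convex cycles, and that at most one convex cycle is not a face. This gives a topological description of the whole class (Corollary \ref{cor:circles}), from which the answer to the second question follows (Proposition \ref{prop:family}).

The starting point is taken from \cite{Marc16}: we look at \emph{intertwining} cycles, and we use the \emph{traverses} introduced there. The new idea is that two intertwining convex cycles generate a convex subgraph whose convex cycles tile a sphere. We call such a subgraph a shell. Two shells can share a face only in a very rigid way, and in a minimal non-planar graph this rigidity forces the Desargues graph.

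We close this section with notation and known facts. Graphs are finite and simple unless stated otherwise. A graph is \emph{subcubic} if its maximum degree is at most 3. A \emph{geodesic} is a shortest path. A subgraph is \emph{convex} if it contains all geodesics between its vertices, and the \emph{hull} $\conv(S)$ is the smallest convex subgraph containing $S$. An \emph{angle at $v$} is a pair of edges incident with $v$.

Fix an isometric embedding of a partial cube $G$ in a hypercube. The edges of $G$ along one coordinate form a $\Theta$-class, which we simply call a \emph{class}. Deleting a class leaves two components, its \emph{halfspaces}, and the class \emph{separates} the vertices of one from those of the other. Halfspaces are convex. Hence so are the four (possibly empty) \emph{quadrants} determined by two classes. A class \emph{occurs} in a subgraph if the subgraph has an edge of that class. A path is a geodesic if and only if no class occurs on it twice. A convex subgraph of $G$ is itself a partial cube, whose classes and convex cycles are inherited from $G$. The following facts will be used freely.

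\begin{itemize}
\item[(P1)] The hull of $S$ is the intersection of the halfspaces containing $S$ (see \cite{AK}). Thus a class occurs in $\conv(S)$ if and only if it separates two vertices of $S$. In particular, a connected subgraph has the same classes as its hull, and a convex subgraph is determined by its classes and one of its vertices.

\item[(P2)] A \emph{spoke} of a convex subgraph $H$ is an edge with exactly one end in $H$. The class of a spoke does not occur in $H$ (see \cite{HIK}).

\item[(P3)] A convex cycle $C$ of length $2n$ has $n$ classes, each on a pair of opposite edges, and $C$ is the hull of any two of its antipodal vertices. A convex subgraph that meets $C$ but does not contain it meets it in a path with fewer than $n$ edges.

\item[(P4)] The convex cycles of a partial cube generate its cycle space over $\Z_2$ \cite{HLS}.
\end{itemize}

Two different convex cycles \emph{intertwine} if they have a common angle. By (P3), this agrees with the definition in \cite{Marc16}. A cycle $C$ is \emph{separating} in $G$ if $G-C$ has at least two components. In a plane graph, an induced cycle that is not separating bounds a face.

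\section{Results}

We first recall the tool from \cite{Marc16}, listing only the properties that we need. Let $uv$ and $u'v'$ be different edges of a class $e$, with $u$ and $u'$ in the same halfspace $W$ of $e$. A \emph{convex traverse} from $uv$ to $u'v'$ is a sequence of convex cycles $C_1,\ldots,C_k$ such that $uv$ lies on $C_1$, $u'v'$ lies on $C_k$, consecutive cycles share an edge of $e$, and the paths $C_i\cap W$ form, in this order, a $u,u'$-geodesic. This geodesic is the \emph{side} of the traverse in $W$.

\begin{lem}[{\cite[Lemma 2.2 and Corollary 2.4]{Marc16}}]\label{lem:traverse}
A convex traverse from $uv$ to $u'v'$ exists. Moreover, every $u,u'$-geodesic is the side of such a traverse or has an angle in common with a convex cycle.
\end{lem}

The next three lemmas hold in all partial cubes. Two spokes of a convex subgraph are called \emph{linked} if they lie on a common convex cycle.

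\begin{lem}\label{lem:spokes}
Let $H$ be a non-empty convex subgraph of a partial cube $G$.
\begin{itemize}
\item[(i)] The vertices of $H$ and of any set of components of $G-H$ induce a convex subgraph.
\item[(ii)] If a class does not occur in $H$, then exactly one component of $G-H$ is incident with edges of this class.
\item[(iii)] A convex cycle meets at most one component of $G-H$, and it contains zero or two spokes of $H$.
\item[(iv)] Two spokes enter the same component of $G-H$ if and only if they are joined by a sequence of spokes in which consecutive members are linked.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) holds because a geodesic that leaves $H$ cannot return to it. For (ii), the halfspace of the class that avoids $H$ is connected, and it contains an end of every edge of the class. Statement (iii) follows from (P3), and it gives one direction of (iv).

For the other direction, let $T$ be a set of spokes that is closed under linking. Every convex cycle has an even number of edges in $T$, so by (P4) every cycle does. Two spokes that enter the same component lie on a cycle with no other spoke, since both $H$ and the component are connected. Hence $T$ contains both of them or neither.
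\end{proof}

\begin{lem}\label{lem:relation}
Let two different classes $e,f$ occur in each of two different convex cycles $C_1,C_2$ of a partial cube. Then $C_1+C_2$ is a sum of convex cycles, none of which contains both $e$ and $f$.
\end{lem}

\begin{proof}
Let $W$ be one of the four halfspaces of $e$ and $f$. Each $C_i$ has exactly one edge of $e\cup f$ inside $W$, and this edge joins the two quadrants that make up $W$. Quadrants are connected. So if the edges given by $C_1$ and $C_2$ differ, they lie on a cycle in $W$ that has no other edge of $e\cup f$. Adding these at most four cycles to $C_1+C_2$ leaves an element of the cycle space with no edge of $e\cup f$. Thus $C_1+C_2$ is a sum of cycles, each contained in a halfspace of $e$ or $f$. Now apply (P4) to these halfspaces.
\end{proof}

The following lemma shows that a single intertwining affects the whole cycle.

\begin{lem}\label{lem:antipodal}
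Let $C$ and $D$ be intertwining convex cycles in a partial cube, and let $v,v'$ be antipodal vertices of $C$. Then $v$ or $v'$ is incident with a spoke of $C$ whose class occurs in $D$.
\end{lem}

\begin{proof}
We work in $H=\conv(C\cup D)$. By (P1) and (P2), the class of every spoke of $C$ in $H$ occurs in $D$. Assume therefore that $v$ and $v'$ both have degree 2 in $H$. The edges at $v$ and at $v'$ are in the same two classes $e,f$. Since the quadrants of $e,f$ in $H$ are connected, two opposite ones are $\{v\}$ and $\{v'\}$. Denote the other two by $Q$ and $Q'$. Every edge of $e\cup f$ in $H$ is incident with $v$ or $v'$. If $e$ or $f$ occurred in $D$, then $D$ would contain $v$ and $v'$, and so $D=C$. Hence we may assume that $D\subseteq Q$.

Let $C$ and $D$ share an angle at $u$, with edges in the classes $g,h$. Let $u'$ be the antipode of $u$ on $C$, and let $x$ be its antipode on $D$. Then $x\in Q$ and $u'\in Q'$, so an $x,u'$-geodesic passes through $v$ or $v'$. Each of $g,h$ separates $u$ from both $x$ and $u'$, and thus from every vertex of this geodesic. But $u'$ is the only vertex of $C$ that is separated from $u$ by both $g$ and $h$. This is a contradiction.
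\end{proof}

From now on $G$ is a subcubic partial cube. We come to the central notion of the paper.

\begin{defi}
A convex subgraph $K$ of $G$ is a \emph{shell} if it is not a cycle and it has an embedding in the sphere in which every face is bounded by a convex cycle and every convex cycle of $K$ bounds a face. The convex cycles of $K$ are then called its \emph{faces}. A vertex of $K$ is \emph{free in $K$} if it has degree 2 in $K$. A \emph{thread} of $K$ is a component of the subgraph induced by the free vertices.
\end{defi}

Every edge of a shell lies on exactly two faces. An angle lies on two faces if its vertex is free, and on one face otherwise. If two faces meet, they meet in a path whose ends have degree 3 in $K$ and whose inner vertices, if any, form a thread. Only free vertices can be incident with spokes of $K$. For example, the graph $X$ from \cite{Marc16}, obtained by subdividing every edge of $K_4$ once, is a shell with four faces and six free vertices.

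Since the dual of a plane graph is connected, the only non-empty set of faces with sum zero is the set of all faces.

\begin{lem}\label{lem:shell}
Let $K$ be a shell.
\begin{itemize}
\item[(i)] If two different classes occur in a common face, then they occur together in exactly two faces, and the hull of these two faces is $K$.
\item[(ii)] No face has two antipodal vertices that are both free.
\item[(iii)] Let $H\neq K$ be a non-empty convex subgraph of $K$, and let $S$ be the set of vertices of $H$ with a neighbor in $K-H$. Then $H=\conv(S)$.
\item[(iv)] If two free vertices lie on no common face, then their hull is $K$.
\end{itemize}
In particular, every class of $K$ occurs in one of the two faces through any given free vertex, and no shell is properly contained in another.
\end{lem}

\begin{proof}
(i) Call the classes $e,f$, and consider the edges of $e$ in one halfspace of $f$. Each of them lies on two faces. A face that contains both classes has exactly one of these edges, and any other face has zero or two. So the number of faces containing both classes is even. Let $C_1,C_2$ be two of them. Lemma \ref{lem:relation}, applied in $\conv(C_1\cup C_2)$, gives a non-empty set of faces with sum zero. All its members lie in this hull, and only $C_1$ and $C_2$ contain both classes. As this set consists of all faces, (i) follows. The last sentence of the lemma is a consequence of (i) and (P1).

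(ii) Let $v,v'$ be antipodal free vertices of a face $C$. The second face through $v$ and the second face through $v'$ both contain the two classes at $v$. By (i) they coincide. This face contains $v$ and $v'$, so it equals $C$, a contradiction.

(iii) The set $S$ is non-empty. If $\conv(S)\neq H$, then some halfspace $W$ of a class $e$ of $K$ meets $H$ and avoids $S$. Since $W$ is connected, it lies in $H-S$. Hence all edges of $e$ in $K$ lie in $H$, and by (P3) so do all faces containing $e$. By (i), two of these faces have hull $K$. This contradicts $H\neq K$.

(iv) Let $d$ be free, with faces $C_1,C_2$ and with edges in the classes $e_1,e_2$. Let $d'$ be free, with faces $D_1,D_2$ and classes $f_1,f_2$, and assume that the four faces are different. Each of $e_1,e_2$ occurs in $D_1$ or $D_2$, and by (i) neither face contains both. So we can number them so that $e_j$ occurs in $D_j$ but not in $D_{3-j}$. In the same way, $f_i$ occurs in $C_i$ but not in $C_{3-i}$. Hence $C_i$ and $D_j$ have two different classes $f_i,e_j$ in common, and $\conv(C_i\cup D_j)=K$ for all $i,j$.

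Suppose that $e_1$ does not separate $d$ from $d'$. Then $D_2$ lies in the halfspace of $e_1$ that contains $d$. As $D_2$ meets both halfspaces of $e_2$, it meets the quadrant of $e_1,e_2$ in $K$ that contains $d$. This quadrant is $\{d\}$, whereas $d\notin D_2$. So $e_1$ separates $d$ from $d'$, and likewise $e_2$ does. Thus both edges at $d$ begin $d,d'$-geodesics, and $d$ lies on a cycle in $\conv(\{d,d'\})$. By (P4) it lies on a convex cycle of this hull, that is, the hull contains $C_1$ or $C_2$. By symmetry it contains $D_1$ or $D_2$, so it is $K$.
\end{proof}

\begin{defi}
Two different shells $K$ and $K'$ are \emph{glued along $C$} if $C$ is a face of both and contains a vertex that is free in $K$. A spoke of $C$ is then called a \emph{$K$-spoke} if it lies in $K$, and a \emph{$K'$-spoke} if it lies in $K'$.
\end{defi}

Part (ii) of the next lemma shows that this definition is symmetric in $K$ and $K'$.

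\begin{lem}\label{lem:glued}
Let the shells $K$ and $K'$ be glued along a face $C$ of length $2n$.
\begin{itemize}
\item[(i)] $K\cap K'=C$.
\item[(ii)] Of any two antipodal vertices of $C$, one has a $K$-spoke and the other has a $K'$-spoke.
\item[(iii)] Call a maximal subpath of $C$ whose vertices have spokes of the same kind a \emph{run}. There are $2k$ runs, where $k\geq 3$, and any $k$ consecutive runs have $n$ vertices in total.
\item[(iv)] Exactly one class of $K$ does not occur in $C$. A face $D\neq C$ of $K$ that meets $C$ in a path with $m$ edges has length $2m+2$. The same holds for $K'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The convex subgraph $H=K\cap K'$ is proper in both shells. A vertex of $H$ with a neighbor in $K'-H$ is incident with an edge outside $K$, so it is free in $K$. Let $S$ be the set of all vertices of $H$ that are free in $K$. Lemma \ref{lem:shell}(iii), applied to $K'$, gives $H=\conv(S)$.

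Assign to each vertex of $S$ the pair of faces of $K$ through it. By Lemma \ref{lem:shell}(iv), any two of these pairs intersect. If some face belongs to all of them, then it contains $\conv(S)=H\supseteq C$, and so $H=C$. Otherwise the pairs are precisely the three pairs from some set of three faces. One of these faces is $C$, since $C$ contains a vertex of $S$. Call the other two $D_1$ and $D_2$, and choose $d\in S\cap D_1\cap D_2$. Note that $d\notin C$. We derive a contradiction.

Since $\conv(C\cup D_1)=K$, the face $D_1$ is not contained in $H$. So $D_1\cap H$ is a geodesic, and it contains $d$ and the path $C\cap D_1$. Let $y$ be the end of $C\cap D_1$ farther from $d$, and let $e_1$ be the class of the edge of $C\cap D_1$ at $y$. A vertex of $S$ on $D_1$ is an inner vertex of $C\cap D_1$ or lies in the thread of $d$. This thread meets $H$ in a subpath of $D_1\cap H$ that contains $d$ but not $y$. Therefore $e_1$ separates no vertex of $S\cap D_1$ from $d$. But $e_1$ occurs in $\conv(S)$, so it separates some vertex of $S$ from $d$. This vertex must lie on $D_2$. Hence $e_1$ occurs in $C$, $D_1$ and $D_2$.

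By symmetry, there is a class $e_2$ that occurs in all three faces and separates no vertex of $S\cap D_2$ from $d$. Then $e_1\neq e_2$, which contradicts Lemma \ref{lem:shell}(i).

(ii) By Lemma \ref{lem:shell}(ii), every antipodal pair has a $K$-spoke and a $K'$-spoke. By (i) these are different edges, and a vertex of $C$ has at most one spoke.

(iii) The antipodal map exchanges the two kinds of runs. So the number of runs is $2k$ for an odd $k$, and $k$ consecutive runs cover half of $C$. A run with $K'$-spokes is a thread of $K$. It consists of the inner vertices of $C\cap D$ for a face $D$ of $K$, so by (P3) it has at most $n-2$ vertices. Hence $k\neq 1$.

(iv) The $k\geq 3$ runs with $K'$-spokes give $k$ different faces of $K$ other than $C$. Each of them contains all classes of $K$ that do not occur in $C$. By Lemma \ref{lem:shell}(i) there is at most one such class, and there is one because $K$-spokes exist. So the two spokes of $C$ on $D$ are in the same class and are opposite on $D$. This gives the length of $D$. By (ii), the roles of $K$ and $K'$ can be exchanged.
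\end{proof}

To find shells we need some planarity. We say that the subcubic partial cube $G$ \emph{satisfies $(*)$} if all convex subgraphs of $G$ other than $G$ itself are planar.

\begin{lem}\label{lem:hull}
Let $G$ satisfy $(*)$ and let $v$ have degree 3. An angle at $v$ lies on at most two convex cycles. If it lies on two, then their hull is a shell in which $v$ is free.
\end{lem}

\begin{proof}
Let $C_1,\ldots,C_k$ be the convex cycles containing the angle. Assume that $k\geq 2$, and let $H$ be their hull. The third edge at $v$ is a spoke of every $C_i$, so its class does not occur in $H$. Thus $v$ has degree 2 in $H$, and $H$ is planar by $(*)$.

Suppose that a convex cycle $C$ is separating in $H$. Every component of $H-C$ is entered by a spoke of $C$, whose class occurs in some $C_i$. By Lemma \ref{lem:spokes}(ii), this $C_i$ meets the component. So there are cycles $C_i$ and $C_j$ that meet different components, and then $C_i\cap C_j\subseteq C$ by Lemma \ref{lem:spokes}(iii). Hence $C$ contains the given angle and intertwines with both $C_i$ and $C_j$. As $v$ has no spoke in $H$, Lemma \ref{lem:antipodal} shows that the antipode of $v$ on $C$ has a spoke whose class occurs in both $C_i$ and $C_j$. This contradicts Lemma \ref{lem:spokes}(ii).

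Therefore, in a plane embedding of $H$, every convex cycle bounds a face. In particular $k=2$. By Lemma \ref{lem:relation}, some non-empty set of convex cycles of $H$ has sum zero. The set of faces that they bound is closed under crossing an edge, so it contains all faces. Thus $H$ is a shell.
\end{proof}

\begin{lem}\label{lem:leave}
Let $G$ satisfy $(*)$, let $K$ be a shell, and let $E$ be a convex cycle that meets $K$ but is not contained in it. Then the path $E\cap K$ has at least one edge. If $d$ is an end of this path, then either the path lies in a thread of $K$, or $K$ is glued to another shell along a face containing $d$.
\end{lem}

\begin{proof}
The ends of $E\cap K$ have spokes, so they are free. They are different because $G$ is subcubic. Assume that the path does not lie in a thread, and let $v$ be its non-free vertex closest to $d$. The angle of $E$ at $v$ lies on a face $D$ of $K$. This face follows the path from $v$ through free vertices to $d$. By Lemma \ref{lem:hull}, $\conv(D\cup E)$ is a shell. It differs from $K$ and has $D$ as a face.
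\end{proof}

We can now show where the exceptional graph comes from.

\begin{prop}\label{prop:desargues}
Let $G$ satisfy $(*)$, and let the shells $K$ and $K'$ be glued along $C$. If a $K$-spoke of $C$ is linked to a $K'$-spoke of $C$, then $G$ is the Desargues graph.
\end{prop}

\begin{proof}
Let $C$ have length $2n$, and let the convex cycle $E$ contain the $K$-spoke at $w$ and the $K'$-spoke at $w'$. Then $E$ lies in neither shell. Every vertex of $C$ has degree 3 and is free in $K$ or in $K'$, so every angle of $C$ lies on two faces of one of the shells. By Lemma \ref{lem:hull}, $E$ contains no angle of $C$. Hence $E\cap C$ is the edge $ww'$.

Let $D$ be the face of $K$ other than $C$ on this edge. It contains the spoke at $w$, so $D$ and $E$ share an angle at $w$. Thus $L=\conv(D\cup E)$ is a shell. Since $w'$ is free in $K$, the shells $K$ and $L$ are glued along $D$. We apply Lemma \ref{lem:glued}(iv) twice. The gluing along $C$ shows that $K$ has $n+1$ classes, and then the gluing along $D$ shows that $D$ has length $2n$. Consequently $C\cap D$ has $n-1$ edges, and the run of $C$ containing $w'$ has $n-2$ vertices.

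Symmetrically, let $D'$ be the face of $K'$ other than $C$ on $ww'$. Then $K'$ is glued to $L'=\conv(D'\cup E)$ along $D'$, and the run of $C$ containing $w$ has $n-2$ vertices. The two runs are consecutive, so Lemma \ref{lem:glued}(iii) gives $2(n-2)+1\leq n$. It also gives $n\geq 3$. Hence $n=3$, the cycles $C,D,D'$ are hexagons, and on each of them the two kinds of spokes alternate.

Call the classes of $C$ $1,2,3$, the remaining class of $K$ $4$, and the remaining class of $K'$ $5$. The last two are different by (P1), since $K\neq K'$. All vertices considered below agree in the other coordinates, so we write them as subsets of $\{1,\ldots,5\}$. We can choose the names and orientations of the coordinates so that
$$C=(15,\,125,\,25,\,235,\,35,\,135),\qquad w=15,\qquad w'=125.$$
The $K$-spokes lead to $145,245,345$ and the $K'$-spokes lead to $12,23,13$. Opposite edges of a convex cycle are in the same class, so
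$$D=(15,\,125,\,25,\,245,\,45,\,145),\qquad D'=(125,\,15,\,135,\,13,\,123,\,12).$$
The $L$-spokes of $D$ are at $125,245,145$ and are all in class $5$, which gives the vertices $24$ and $14$. The $L'$-spokes of $D'$ are at $15,13,12$ and are all in class $4$, which gives $134$ and $124$.

We have found all 2-element and 3-element subsets except $34$ and $234$. As $G$ is isometric, $134$ and $345$ have a common neighbor, which is $34$ or $1345$. The latter would be a fourth neighbor of $135$. Similarly, $23$ and $24$ have a common neighbor $234$ or $2$, and the latter would be a fourth neighbor of $25$. So $G$ contains the Desargues graph. Being connected and subcubic, it equals the Desargues graph.
\end{proof}

Everything is now in place for the main theorem.

\begin{thm}\label{thm:main}
Every partial cube of maximum degree at most 3 is planar or is the Desargues graph.
\end{thm}

\begin{proof}
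A non-planar subcubic partial cube has a minimal non-planar convex subgraph. If this subgraph is the Desargues graph, then it is the whole graph. So it suffices to consider a non-planar graph $G$ that satisfies $(*)$.

We first show that no convex cycle of $G$ is separating. Suppose that $C$ is. For every component $A$ of $G-C$, the vertices of $C$ and $A$ induce a proper convex subgraph. This subgraph is planar and $C$ is not separating in it, so it can be drawn in a disc with boundary $C$. Call $A$ \emph{heavy} if it meets a convex cycle that intertwines with $C$, and \emph{light} otherwise. By Lemmas \ref{lem:antipodal} and \ref{lem:spokes}(ii), a heavy component is adjacent to at least half of the vertices of $C$. Each vertex of $C$ has at most one spoke, so there are at most two heavy components. We draw them on different sides of $C$. Linked spokes that enter a light component $A$ start at adjacent vertices of $C$. By Lemma \ref{lem:spokes}(iv), the neighbors of $A$ therefore form a subpath of $C$. No other component has a neighbor on this subpath, so $A$ can be drawn in a thin strip along it. We obtain a plane drawing of $G$, a contradiction.

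Next we find a shell. By Mac Lane's theorem \cite{MacLane}, a graph is planar if its cycle space has a basis in which every edge is used at most twice. So, by (P4), some edge of $G$ lies on three convex cycles. Their intersection is a path. An end of this path has degree 3, and two of the three cycles share an angle there. Lemma \ref{lem:hull} gives a shell $K$, and $K\neq G$ because $K$ is planar.

Suppose that $K$ is not glued to another shell. By Lemma \ref{lem:leave}, linked spokes of $K$ start in the same thread. Take a component $A$ of $G-K$. By Lemma \ref{lem:spokes}(iv), all neighbors of $A$ lie in one thread, and hence on one face of $K$. This face separates $A$ from the rest of $K$, which we have shown to be impossible.

So $K$ is glued to a shell $K'$ along a face $C$. By Lemma \ref{lem:glued}(ii), every spoke of $C$ is a $K$-spoke or a $K'$-spoke, and both kinds exist. Since $C$ is not separating, Lemma \ref{lem:spokes}(iv) shows that a $K$-spoke is linked to a $K'$-spoke. By Proposition \ref{prop:desargues}, $G$ is the Desargues graph.
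\end{proof}

\begin{cor}
The Desargues graph is the only non-planar cubic partial cube.
\end{cor}

We turn to the structure of the planar cubic partial cubes, for which two more lemmas are needed. The first one follows the method of growing geodesics used in \cite{Marc16} and \cite{XFX}.

\begin{lem}\label{lem:walk}
Let $H$ be a subcubic partial cube with no intertwining convex cycles, and let the edge $uv$ lie on at most one convex cycle. Then some geodesic that starts with $u,v$ ends at a vertex of degree at most 2.
\end{lem}

\begin{proof}
We build a walk $u_0u_1\ldots$ with $u_0=u$ and $u_1=v$. Assume that $u_j$ has degree 3 and that $u_{j-1}u_j$ lies on at most one convex cycle. One of the two angles at $u_j$ containing this edge lies on no convex cycle. Let $u_ju_{j+1}$ be its other edge. Every convex cycle through $u_ju_{j+1}$ contains the remaining angle at $u_j$, so again there is at most one.

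No angle of the walk lies on a convex cycle. Suppose that a class occurs twice on the walk, and choose two such occurrences as close as possible. The part between them is a geodesic with at least one edge. Both alternatives in Lemma \ref{lem:traverse} give a convex cycle containing an angle of the walk, a contradiction. So the walk is a geodesic, and it must stop at a vertex of degree at most 2.
\end{proof}

\begin{lem}\label{lem:threads}
If a shell has a thread with at least two vertices, then it has another thread.
\end{lem}

\begin{proof}
Suppose that the shell $K$ has only one thread, lying on faces $C$ and $D$ with $m\geq 3$ common edges. Let $C$ have length $2n$, let $D$ be no longer than $C$, and put $r=n-m\geq 1$. Let $T$ be the set of classes of $K$ that do not occur in $C$. They all occur in $D$, so $|T|\leq r$.

Let $v_0v_1\ldots v_N$, where $N=n+r$, be the path formed by the edges of $C$ that are not on $D$. No $v_i$ is free, so $v_i$ has a spoke of $C$ in $K$, of some class $t_i\in T$. Let $F_i$ be the face other than $C$ on $v_{i-1}v_i$. It meets $C$ only in this edge, and it contains $t_{i-1}$ and $t_i$. If $t_{i-1}=t_i$, then $F_i$ is a 4-cycle.

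The indices with a given value of $t_i$ form an interval, which we call a \emph{block}. Indeed, suppose that $t_i=t_j\neq t_{i+1}$ with $i<j$, and take a convex traverse in $K$ between the spokes at $v_i$ and $v_j$. Its side lies on $C$. It cannot start with $v_iv_{i+1}$, since the first cycle would be $F_{i+1}$ and then $t_{i+1}=t_i$. So the side contains $C\cap D$, and $D$ is a cycle of the traverse. Then $D$ has length $2m+2$ and $|T|=1$, which is again a contradiction.

Call an index $0<i<N$ \emph{flat} if $t_{i-1}=t_i=t_{i+1}$. In this case $F_i$ and $F_{i+1}$ are 4-cycles. Let $D_i$ be the third face at the outer end of the spoke at $v_i$. It contains the two classes of $C$ at $v_i$. By (P2) it does not contain $t_i$, so it is disjoint from $C$. By Lemma \ref{lem:shell}(i), it contains all classes of $T\setminus\{t_i\}$. The same lemma has two more consequences.
\begin{itemize}
\item[(a)] If $i$ is flat and $t_{j-1}\neq t_j$, then $t_i\in\{t_{j-1},t_j\}$. Otherwise $t_{j-1}$ and $t_j$ would occur together in $D$, $F_j$ and $D_i$.
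\item[(b)] The indices $r+1$ and $r+2$ are not flat. Indeed, $v_{r+1}$ and $v_{r+2}$ are antipodes of vertices of the thread, so the two classes of $C$ at either of them already occur together in $C$ and $D$.
\end{itemize}

There are at most $r$ blocks and $N+1>2r$ indices, so some index is flat. By (a) there are at most three blocks, and by (b) there are at least two. In particular $r\geq 2$.

If there are three blocks, then by (a) the outer ones contain no flat index, and so have at most two elements each. Then all of $3,\ldots,N-3$ are flat. Since $3\leq r+1\leq N-3$, this contradicts (b).

If there are two blocks, then by (b) the first ends at $r+1$ and the second starts at $r+2$. So $1$ and $n+1$ are flat and $t_1\neq t_{n+1}$. The vertices $v_1$ and $v_{n+1}$ are antipodal, hence $D_1=D_{n+1}$ by Lemma \ref{lem:shell}(i). But $t_{n+1}$ occurs in $D_1$ and not in $D_{n+1}$. This contradiction completes the proof.
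\end{proof}

\begin{thm}\label{thm:structure}
Let $G$ be a cubic partial cube other than the Desargues graph. Then $G$ is a shell or the union of two shells glued along a face. In particular, $G$ is planar and 3-connected, all its faces are convex cycles, and at most one convex cycle is not a face.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $G$ is planar, so it satisfies $(*)$. A cubic bipartite graph has no cut edge, so by (P4) every edge of $G$ lies on a convex cycle.

First assume that two shells $K$ and $K'$ are glued along a face $C$ of length $2n$. Let $b$ be the class of $K$ that does not occur in $C$, and note that $C$ is a halfspace of $b$ in $K$. We show that all free vertices of $K$ lie on $C$.

Suppose that $d\notin C$ is free in $K$. The two classes at $d$ occur together in two faces other than $C$, so one of them is $b$. Thus $d$ has a neighbor on $C$, and this neighbor is not free in $K$. The other neighbor of $d$ in $K$ is not on $C$. If it were free, it would also have an edge of $b$, and the two faces through $d$ would be the same 4-cycle. So $d$ alone forms a thread.

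Apply Lemma \ref{lem:leave} to a convex cycle through the third edge at $d$. It shows that $K$ is glued to a shell $L$ along a face $D$ containing $d$. By Lemma \ref{lem:glued}(iv), $D$ has length $2n$. Since $D$ meets $C$, the path $C\cap D$ has $n-1\geq 2$ edges. Let $w$ be an end of this path and $w'$ the next vertex on it. Then $w$ is not free in $K$, so it is free in $L$. The vertex $w'$ is free in $K$, so its third edge lies in both $K'$ and $L$. Therefore the face of $L$ other than $D$ on $ww'$ contains the $K$-spoke of $C$ at $w$ and the $K'$-spoke of $C$ at $w'$. By Proposition \ref{prop:desargues}, $G$ is the Desargues graph, a contradiction.

The same argument applies to $K'$. Hence $K\cup K'$ is cubic and equals $G$. Drawing the two shells on different sides of $C$ gives an embedding whose faces are the faces of $K$ and $K'$ other than $C$. By Lemma \ref{lem:spokes}(iii), every convex cycle of $G$ lies in $K$ or in $K'$.

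Now assume that no two shells are glued. Let $K\neq G$ be a shell. By Lemma \ref{lem:leave}, a convex cycle through a spoke of $K$ meets $K$ inside a thread. It meets it in a single edge, since otherwise an angle would lie on three convex cycles, contrary to Lemma \ref{lem:hull}. By Lemma \ref{lem:spokes}(iv), the neighbors of any component of $G-K$ form a subpath of a thread, with at least two vertices. Every free vertex has a spoke, so Lemma \ref{lem:threads} shows that $G-K$ has at least two components.

Suppose that there is a shell different from $G$. Choose such a shell $K$ and a component $A$ of $G-K$ with as few vertices as possible. Let $P$ be the path formed by the neighbors of $A$. The path $P$ is convex and $A$ is a component of $G-P$, so the subgraph $H$ induced by $P$ and $A$ is convex.

Assume that $H$ contains a shell $K_1$. Then $K_1$ meets $A$, and $K_1\cap K$ is empty or a subpath of $P$. Deleting a subpath of a thread leaves $K$ connected, and the components of $G-K$ other than $A$ have their neighbors in $K-P$. Hence $G-A-K_1$ is connected. But $G-K_1$ has at least two components, so one of them is properly contained in $A$. This contradicts the choice of $A$.

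So $H$ contains no shell, and by Lemma \ref{lem:hull} it has no intertwining convex cycles. An end $u$ of $P$ has degree 2 in $H$, so its spoke $uv$ lies on at most one convex cycle of $H$. By Lemma \ref{lem:walk}, a geodesic starting with $u,v$ ends at a vertex of degree at most 2 in $H$. Such a vertex lies on $P$, which contradicts the convexity of $P$.

Thus there is no shell different from $G$, and by Lemma \ref{lem:hull} no two convex cycles of $G$ intertwine. By Lemma \ref{lem:walk}, every edge lies on at least two convex cycles. So every angle lies on exactly one. Attaching a disc to each convex cycle gives a closed connected surface. Its first homology over $\Z_2$ vanishes by (P4), so it is the sphere, and $G$ is a shell.

In both cases we have an embedding of $G$ with convex faces. Two faces meet in at most a path, and this path has at most one edge because $G$ is cubic. Hence $G$ has no edge cut of size 2. A cubic graph with no edge cut of size at most 2 is 3-connected.
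\end{proof}

Albenque and Knauer \cite{AK} described planar partial cubes by arrangements of Jordan curves, extending a theorem of Fukuda and Handa \cite{FH}. With Theorem \ref{thm:structure}, their description covers all cubic partial cubes but one, and it takes a simple form. We include the short proof.

An \emph{arrangement of pseudocircles} is a finite family of simple closed curves on the sphere, any two of which are disjoint or meet in exactly two points, where they cross. Its \emph{arcs} are the pieces of the curves between consecutive intersection points. Its \emph{region graph} has the regions as vertices, two of them being adjacent if they share an arc. The arrangement is \emph{simplicial} if every region is a triangle, bounded by three arcs on three different curves. We call it \emph{non-separating} if, for any three curves and any choice of an open side of each, the intersection of the three sides is connected or empty.

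\begin{cor}\label{cor:circles}
A graph is a cubic partial cube if and only if it is the Desargues graph or the region graph of a non-separating simplicial arrangement of pseudocircles.
\end{cor}

\begin{proof}
Let $G$ be a cubic partial cube embedded as in Theorem \ref{thm:structure}. Every class is a minimal edge cut, so its dual edges form a simple closed curve. Two such curves meet at the faces in which both classes occur, and they cross there by (P3). The regions are triangles and the region graph is $G$. Any intersection of sides is connected or empty, since the corresponding vertices form a convex subgraph. Two curves with $2k>0$ crossings cut the sphere into $2k+2$ parts. As there are only four quadrants, $k=1$.

Conversely, label each region of such an arrangement by the sides on which it lies. The labels of adjacent regions differ in one coordinate. A region $R$ is a component of the intersection of three sides of its bounding curves, so it is the whole intersection. Any other region $R'$ is therefore separated from $R$ by one of these three curves, and $R$ has a neighbor whose label is closer to that of $R'$. By induction, the labelling is an isometric embedding in a hypercube.
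\end{proof}

Let $n(G)$ denote the number of vertices of $G$ and $i(G)$ its number of classes, that is, its isometric dimension.

\begin{cor}
Every cubic partial cube $G$ other than the Desargues graph satisfies
$$n(G)\leq \tfrac{2}{3}\,i(G)\,(i(G)-1)+4.$$
\end{cor}

\begin{proof}
Let the faces have lengths $2k_1,\ldots,2k_s$. Then $\sum_j k_j=3n(G)/2$, and $s=n(G)/2+2$ by Euler's formula. Two classes occur together in at most two faces, so
$$i(G)(i(G)-1)\geq \sum_j \binom{k_j}{2}\geq \sum_j (2k_j-3)=\tfrac{3}{2}\,n(G)-6.\qedhere$$
\end{proof}

Equality holds for $Q_3$, for $C_6\B K_2$ and for the permutahedron on 24 vertices.

In the cubic partial cubes that Eppstein obtains from simplicial arrangements of pseudolines, any two classes have four non-empty quadrants. Isolated examples of other kinds are known, see \cite{Eppstein}. We now give infinitely many, by adding two small circles to the regular simplicial arrangement $R(2k)$ used there. Adding such a circle is an expansion, the operation on which the searches in \cite{KS} are based.

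\begin{prop}\label{prop:family}
For every odd $k\geq 3$ there is a cubic partial cube with $2k(k+3)$ vertices that does not arise from an arrangement of pseudolines. It has a separating convex cycle, so the second case of Theorem \ref{thm:structure} occurs infinitely often.
\end{prop}

\begin{proof}
Use the polar angle $\varphi$ and the longitude $\theta$ on the unit sphere. Take the $k$ great circles formed by the meridians $\theta=j\pi/k$, $j\in\Z_{2k}$, and the $k$ great circles
$$\cot\varphi=\cos(\theta-2\pi l/k),\qquad l\in\Z_k.$$
For $0\leq m\leq k$, call the circle of latitude $\cot\varphi=\cos(m\pi/k)$ \emph{level $m$}. The last $k$ great circles meet each other only on the meridians. In the lune between two consecutive meridians they form a zigzag $p_0p_1\ldots p_k$, along which $\varphi$ is strictly increasing. Here $p_m$ is at level $m$, and the points lie alternately on the two meridians. The zigzag cuts the lune into $k+1$ triangles.

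Put $s=(k-1)/2$ and add the levels $s$ and $s+1$ to the arrangement. They bound two opposite caps around the poles, each smaller than a hemisphere, and they cross each of the $2k$ great circles twice. In each lune, level $s$ cuts the triangle $p_{s-1}p_sp_{s+1}$ into two triangles, and level $s+1$ does the same to $p_sp_{s+1}p_{s+2}$. We get a simplicial arrangement of pseudocircles with $2k(k+3)$ regions.

We check that it is non-separating. An intersection of open hemispheres and caps is spherically convex. A hemisphere meets the belt between the two caps in a disc. It remains to consider the intersection of two hemispheres with the complement of one closed cap. The two great circles meet in points $x$ and $-x$. No crossing lies strictly inside the belt, so one of these points, say $x$, lies in the given closed cap. The intersection of the hemispheres is a union of half circles from $x$ to $-x$. By convexity, the cap removes only an initial segment from each of them. What remains is connected.

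By Corollary \ref{cor:circles}, the region graph is a cubic partial cube. The classes of the two levels have an empty quadrant, so the graph does not arise from pseudolines. The $4k$ regions in the belt form another quadrant of these classes. It is a convex cycle that separates the two caps.
\end{proof}

The bound on the degree in Theorem \ref{thm:main} cannot be raised: for all $m,n\geq 2$ the product $C_{2m}\B C_{2n}$ is a 4-regular non-planar partial cube. Finiteness, on the other hand, is not needed there. Every finite subgraph of an infinite subcubic partial cube lies in a finite convex subgraph. This convex subgraph cannot be cubic, so it is planar by Theorem \ref{thm:main}.

Finally, Theorem \ref{thm:structure} shows that every finite cubic partial cube other than the Desargues graph is cubic, bipartite, planar and 3-connected. These are the hypotheses of Barnette's conjecture, a proof of which was recently announced in \cite{Barnette}. Since the Desargues graph is Hamiltonian, that result would imply that every finite cubic partial cube has a Hamiltonian cycle. Nothing above depends on it.

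\begin{thebibliography}{99}

\bibitem{AK} M. Albenque, K. Knauer, Convexity in partial cubes: the hull number, Discrete Math. 339 (2016) 866--876.

\bibitem{BKL} C. P. Bonnington, S. Klav\v{z}ar, A. Lipovec, On cubic and edge-critical isometric subgraphs of hypercubes, Australas. J. Combin. 28 (2003) 217--224.

\bibitem{BKLM} B. Bre\v{s}ar, S. Klav\v{z}ar, A. Lipovec, B. Mohar, Cubic inflation, mirror graphs, regular maps, and partial cubes, European J. Combin. 25 (2004) 55--64.

\bibitem{Eppstein} D. Eppstein, Cubic partial cubes from simplicial arrangements, Electron. J. Combin. 13 (2006) R79.

\bibitem{FH} K. Fukuda, K. Handa, Antipodal graphs and oriented matroids, Discrete Math. 111 (1993) 245--256.

\bibitem{GP} R. L. Graham, H. O. Pollak, On the addressing problem for loop switching, Bell System Tech. J. 50 (1971) 2495--2519.

\bibitem{HIK} R. Hammack, W. Imrich, S. Klav\v{z}ar, Handbook of Product Graphs, second edition, CRC Press, Boca Raton, 2011.

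\bibitem{HLS} M. Hellmuth, J. Leydold, P. F. Stadler, Convex cycle bases, Ars Math. Contemp. 7 (2014) 123--140.

\bibitem{KS} S. Klav\v{z}ar, S. Shpectorov, Tribes of cubic partial cubes, Discrete Math. Theor. Comput. Sci. 9 (2007) 273--291.

\bibitem{MacLane} S. Mac Lane, A combinatorial condition for planar graphs, Fund. Math. 28 (1937) 22--32.

\bibitem{Marc16} T. Marc, There are no finite partial cubes of girth more than 6 and minimum degree at least 3, European J. Combin. 55 (2016) 62--72. Statement numbers refer to arXiv:1503.04706.

\bibitem{Marc17} T. Marc, Classification of vertex-transitive cubic partial cubes, J. Graph Theory 86 (2017) 406--421.

\bibitem{Mulder} H. M. Mulder, $n$-cubes and median graphs, J. Graph Theory 4 (1980) 107--110.

\bibitem{Barnette} OpenAI, Paired states and Hamiltonian cycles in cubic bipartite planar graphs, preprint (2026), github.com/openai/math.

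\bibitem{Weichsel} P. M. Weichsel, Distance regular subgraphs of a cube, Discrete Math. 109 (1992) 297--306.

\bibitem{XFX} Y.-T. Xie, Y.-D. Feng, S.-J. Xu, A characterization of regular partial cubes whose all convex cycles have the same lengths, arXiv:2301.12200 (2023).

\end{thebibliography}

\end{document}
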